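\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Large data for massive-massless systems]{A short proof of large data global existence for the Klein-Gordon-Zakharov and Dirac-Klein-Gordon systems}
\author{Claude}
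\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Dong, Li and Zhao proved global existence, pointwise decay and linear scattering for two 3D systems with one large field: the Klein-Gordon-Zakharov system with a large wave field, and the Dirac-Klein-Gordon system with a large Klein-Gordon field. We derive all three of their theorems from one Picard iteration, in norms given by the energy flux through radial spacelike and null graphs. The proof needs fewer derivatives and weights, and it gives better thresholds for the small field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Model problems and main results}

This article concerns two systems in $\R^{1+3}$ that couple a massive field to a massless one. In each of them one field has arbitrary size $K_0$, and the other has size $\epsilon$, small in terms of $K_0$. We write $\Box=-\partial_t^2+\Delta$ and $\|\cdot\|=\|\cdot\|_{L^2(\R^3)}$. A solution \emph{scatters linearly} in a space $\cX$ if its distance in $\cX$ to some solution of the free equations tends to zero as $t\to+\infty$.

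\smallskip
\noindent$\bullet$ \textbf{Model I}: the Klein-Gordon-Zakharov (KGZ) system.

The unknowns $E$ and $n$ take values in $\R^3$ and $\R$, and they solve
\begin{equation}\label{eq:KGZ}
\begin{gathered}
-\Box E+E=-nE,\qquad -\Box n=\Delta|E|^2,\\
(E,\partial_tE,n,\partial_tn)(0)=(E_0,E_1,n_0,n_1).
\end{gathered}
\end{equation}
The phase space is $\cX_{\rm I}=H^{N+1}\times H^N\times H^N\times H^{N-1}$.

\begin{theorem}[KGZ, exponential threshold]\label{thm:1}
Let $N\ge5$ be an integer. There is a constant $C=C(N)$ with the following property. Let $K_0>1$ and $0<\epsilon\le\epsilon_0:=e^{-CK_0}$, and suppose that
\begin{align}
\sum_{k\le N}\|\jx^{\min(k,5)}\nabla^kn_0\|+\sum_{k\le N-1}\|\jx^{\min(k+1,5)}\nabla^kn_1\|&\le K_0,\label{eq:data-n}\\
\sum_{k\le N+1}\|\jx^4\nabla^kE_0\|+\sum_{k\le N}\|\jx^4\nabla^kE_1\|&\le\epsilon.\label{eq:data-E}
\end{align}
Then \eqref{eq:KGZ} has a unique solution in $C([0,\infty);\cX_{\rm I})$. It satisfies
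\begin{equation}\label{eq:decay-KGZ}
|E|\le C\epsilon^{\frac12}\langle t+|x|\rangle^{-\frac32},\qquad
|n|\le CK_0\langle t+|x|\rangle^{-1}\langle t-|x|\rangle^{-\frac12},
\end{equation}
and it scatters linearly in $\cX_{\rm I}$.
\end{theorem}

\begin{theorem}[KGZ, polynomial threshold]\label{thm:2}
Let $N\ge5$ and $\kappa>0$. There are $c,C>0$, depending only on $N$ and $\kappa$, such that the conclusions of Theorem~\ref{thm:1} hold whenever $K_0>1$, $0<\epsilon\le\epsilon_0:=cK_0^{-4}$, and the data satisfy \eqref{eq:data-n}, \eqref{eq:data-E} and
\begin{equation}\label{eq:data-extra}
\|\nabla^2n_0\|_{H^1}+\|\nabla n_1\|_{H^1}\le\kappa K_0^{-2}.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain the two KGZ theorems of \cite{CDLZ}. There $N\ge10$, and the weights go up to $\jx^{10}$ for $n$ and $\jx^{12}$ for $E$. The second of those theorems assumes a weighted version of \eqref{eq:data-extra} with a specific universal $\kappa$. It also assumes $n_0\ge0$ and $n_1\ge|\nabla n_0|$, which we do not need. The thresholds given in \cite{CDLZ} are $K_0^{-3(N+1)/4}e^{-K_0^2}$ and $K_0^{-3N/4-48}$.
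\end{remark}

\noindent$\bullet$ \textbf{Model II}: the Dirac-Klein-Gordon (DKG) system.

The unknowns $\psi$ and $v$ take values in $\C^4$ and $\R$, and they solve
\begin{equation}\label{eq:DKG}
\begin{gathered}
-i\gamma^\mu\partial_\mu\psi=v\psi,\qquad -\Box v+v=\psi^*\gamma^0\psi,\\
(\psi,v,\partial_tv)(0)=(\psi_0,v_0,v_1).
\end{gathered}
\end{equation}
Here $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=-2\eta_{\mu\nu}I_4$ and $(\gamma^\mu)^*=-\eta_{\mu\nu}\gamma^\nu$, with $\eta=\operatorname{diag}(-1,1,1,1)$. The phase space is $\cX_{\rm II}=H^N\times H^{N+1}\times H^N$.

\begin{theorem}[DKG, polynomial threshold]\label{thm:3}
Let $N\ge5$ be an integer. There are $c,C>0$, depending only on $N$, with the following property. Let $K_0>1$ and $0<\epsilon\le\epsilon_0:=cK_0^{-4}$, and suppose that
\begin{equation}\label{eq:data-DKG}
\sum_{k\le N+1}\|\jx^4\nabla^kv_0\|+\sum_{k\le N}\|\jx^4\nabla^kv_1\|\le K_0,\qquad
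\sum_{k\le N}\|\jx^4\nabla^k\psi_0\|\le\epsilon.
\end{equation}
Then \eqref{eq:DKG} has a unique solution in $C([0,\infty);\cX_{\rm II})$. It satisfies
\begin{equation}\label{eq:decay-DKG}
|v|\le CK_0\langle t+|x|\rangle^{-\frac32},\qquad
|\psi|\le C\epsilon^{\frac12}\langle t+|x|\rangle^{-1}\langle t-|x|\rangle^{-\frac12},
\end{equation}
and it scatters linearly in $\cX_{\rm II}$.
\end{theorem}

\begin{remark}
This contains the DKG theorem of \cite{CDLZ}. There $N\ge13$, the weights are at least $\jx^{N+1}$, the threshold is $K_0^{-6N^2}$, and the bound stated for $\psi$ lacks the factor $\langle t-|x|\rangle^{-1/2}$.
\end{remark}

\subsection{Brief discussion on related results}

Small solutions of the KGZ system were studied by Ozawa-Tsutaya-Tsutsumi \cite{OTT}, Katayama \cite{Kata}, Dong \cite{Dong21} and Cheng-Xu \cite{ChengXu}. For the DKG system we mention Bachelot \cite{Bache}, Katayama \cite{Kata} and Zhang \cite{Zhang}. Global solutions with one large field were constructed for the massive Maxwell-Klein-Gordon equations by Fang-Wang-Yang \cite{FWY}, after work of Klainerman-Wang-Yang \cite{KWY}, and for the present models by Cai-Dong-Li-Zhao \cite{CDLZ}.

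The proofs in \cite{CDLZ} are three bootstrap arguments on flat time slices. They use Georgiev's decay estimate \cite{Geor}, conformal energies, and extra decay for Hessians and for Klein-Gordon fields. For the DKG system they also use an auxiliary wave potential and two normal form transformations. None of these tools is needed below.

Closest to our method are \cite{Dong21} and \cite{Zhang}, both for small data. In \cite{Dong21} the KGZ system is solved by a global contraction, with Georgiev's estimate as the source of decay. In \cite{Zhang} the DKG system is treated by a weighted bootstrap outside the light cone and a hyperboloidal bootstrap inside it. Another approach to non-compact data is the glued foliation of LeFloch-Ma \cite{LM}.

\subsection{Key strategies and ideas}

The proof rests on three observations.

First, the $L^1_tL^2_x$ norm of the source controls the energy flux through every graph $t=h(|x|)$ with $0\le h'\le1$. We take the supremum of these fluxes as the norm, so no foliation has to be chosen. Flat slices give the usual energy, outgoing cones give spacetime bounds, and hyperboloids give pointwise decay.

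Second, every point, inside or outside the light cone, lies on a hyperboloid whose vertex is shifted into the past by about $w=1+(|x|-t)_+$. Sobolev's inequality on a single ball of that hyperboloid gives the sharp decay of wave, Klein-Gordon and Dirac fields. It costs two vector fields and two powers of $w$. All the nonlinearities are then instances of one bilinear estimate, for a massive field times a massless one.

Third, we put the large free solution $V$ into the linear operator. Its commutator with $k$ vector fields involves only $k-1$ derivatives of the unknown. If each derivative is given the weight $\lambda^{-1}$, with $\lambda$ large, the linear estimate is as good at order $N$ as at order zero. What remains is a cubic equation with small data.

Several ingredients are borrowed. The Sobolev inequality on hyperboloids is due to Klainerman \cite{Kl85} and H\"ormander \cite[Lemma 7.6.1]{Hor}. Weights in $|x|-t$ outside the cone appear in \cite{KWY,Zhang}, and \cite{Zhang} bounds fluxes through exterior hyperboloids by flat $L^1_tL^2_x$ norms. The exponential weight in Lemma~\ref{lem:energy} is Alinhac's ghost weight \cite{Al}. Its use for Klein-Gordon fields, and the argument for the second bound in \eqref{eq:prod}, come from Dong \cite{Dong20,Dong21}. The modified boosts are Bachelot's \cite{Bache}, and for the structure \eqref{eq:null} see Dong-Wyatt \cite{DW}. The splitting of $n$ is Katayama's \cite{Kata}. From \cite{CDLZ} we take the expansion around $V$, the cancellation of a real potential in the Dirac energy, and the idea of including $V|E|^2$ in the energy to get a polynomial threshold.

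\subsection{Organization}

Section~\ref{S:pre} contains the Sobolev, product and energy estimates. Section~\ref{S:iter} carries out the iteration for both models. Sections~\ref{S:1}, \ref{S:2} and \ref{S:3} check its hypotheses for the three theorems. We quote only textbook facts: the solvability of linear equations with finite speed of propagation, the Sobolev, Gagliardo-Nirenberg and Hardy inequalities, and the Klainerman-Sobolev inequality \eqref{eq:KS}.

\section{Preliminaries}\label{S:pre}

\subsection{Notation and conventions}

We work in $t\ge0$ and set
\[
r=|x|,\qquad \omega=x/r,\qquad \tau_\pm=\langle t\pm r\rangle,\qquad w=1+(r-t)_+ .
\]
Implicit constants depend only on $N$, and in Section~\ref{S:2} also on $\kappa$. In all a priori estimates the fields are smooth, with bounded spatial support on bounded time intervals.

\smallskip
\noindent\emph{Spinors.} The matrices $\alpha_a=\gamma^0\gamma^a$, $a=1,2,3$, are Hermitian, anticommute with $\gamma^0$, and satisfy $\alpha_a\alpha_b+\alpha_b\alpha_a=2\delta_{ab}$. We write
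\[
\cD=-i\gamma^\mu\partial_\mu=-i\gamma^0(\partial_t+\alpha\cdot\nabla),\qquad \Pi=\tfrac12(1-\omega\cdot\alpha).
\]
The matrix $\Pi$ is an orthogonal projection and $\gamma^0\Pi=(1-\Pi)\gamma^0$. Hence
\begin{equation}\label{eq:null}
|\varphi^*\gamma^0\psi|\le|\Pi\varphi||\psi|+|\varphi||\Pi\psi| .
\end{equation}

\noindent\emph{Vector fields.} We use the translations $\partial_\mu$ and the boosts $L_a=t\partial_a+x_a\partial_t$. \emph{On spinors, $L_a$ always stands for $t\partial_a+x_a\partial_t-\frac12\alpha_a$.} With this convention the fields commute with $\Box$ on scalars and with $\cD$ on spinors. They also obey the Leibniz rule for the products $v\psi$ and $\varphi^*\gamma^0\psi$. These facts follow directly from the anticommutation relations.

A \emph{word} $Z$ is a product of these fields, possibly empty. Its length is $|Z|$, and $b(Z)$ is the number of its boosts. We call $Z$
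\[
\text{\emph{admissible} if } |Z|\le N,\ b(Z)\le4;\qquad
\text{\emph{low} if } |Z|\le N-2,\ b(Z)\le2 .
\]
The Leibniz rule reads $Z(fg)=\sum Z_1f\,Z_2g$, where $(Z_1,Z_2)$ runs over the splittings of $Z$ into two complementary subwords. For admissible $Z$,
\begin{equation}\label{eq:split}
\text{if $Z_1$ is not low, then $Z_2$ is low and } |Z_2|+2\le|Z|-1 .
\end{equation}
Indeed, either $b(Z_1)\ge3$ or $|Z_1|\ge N-1$, and in both cases $|Z_1|\ge3$ and $b(Z_2)\le1$.

\smallskip
\noindent\emph{Norms.} Let $\cH$ be the set of Lipschitz functions $h:[0,\infty)\to[0,\infty)$ with $0\le h'\le1$, and put $f_h(x)=f(h(|x|),x)$. The flux norms for massive, massless and spinor fields are
\[
\|f\|_{\sA}=\sup_{h\in\cH}\|f_h\|,\qquad
\|f\|_{\sB}=\sup_{h\in\cH}\|(1-h')^{\frac12}f_h\|,\qquad
\|\psi\|_{\sS}=\|\psi\|_{\sB}+\|\Pi\psi\|_{\sA}.
\]
Taking $h$ constant shows that each of them controls the $L^\infty_tL^2_x$ norm. The corresponding decay norms are
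\begin{gather*}
\|f\|_{\sA_\infty}=\|\tau_+^{\frac32}f\|_{L^\infty_{t,x}},\qquad
\|f\|_{\sB_\infty}=\|\tau_+\tau_-^{\frac12}f\|_{L^\infty_{t,x}},\\
\|\psi\|_{\sS_\infty}=\|\psi\|_{\sB_\infty}+\|\Pi\psi\|_{\sA_\infty}.
\end{gather*}
Sources are measured by $\|F\|_{\sY}=\|F\|_{L^1_tL^2_x}+\|F(0)\|$. Finally, fix a parameter $\lambda\ge1$. For $\sX\in\{\sA,\sB,\sS,\sY\}$ and $k\le N$, set
\[
\|f\|_{\sX^k}=\sum_{|Z|\le k,\ b(Z)\le4}\lambda^{-|Z|}\|w^{4-b(Z)}Zf\|_{\sX}.
\]
No implicit constant depends on $\lambda$.

\subsection{Sobolev and product estimates}

\begin{lemma}\label{lem:sob}
For $\sX\in\{\sA,\sB,\sS\}$ and every low word $Z$,
\[
\|w^{2-b(Z)}Zf\|_{\sX_\infty}\lesssim\lambda^{|Z|+2}\|f\|_{\sX^{|Z|+2}}.
\]
\end{lemma}

\begin{proof}
We prove that, for $0\le j\le2$,
\begin{equation}\label{eq:sob}
\|w^jf\|_{\sX_\infty}\lesssim\sum_{|\Gamma|\le2}\|w^{j+2-b(\Gamma)}\Gamma f\|_{\sX},
\end{equation}
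where $\Gamma$ runs over words. The lemma is \eqref{eq:sob} for $Zf$ with $j=2-b(Z)$.

\textbf{Step 1.} The hyperboloid. Fix $(t_0,x_0)$, let $r_0=|x_0|$, and set
\[
R=2w(t_0,x_0),\qquad T_0=t_0+R=r_0+|t_0-r_0|+2,\qquad s^2=T_0^2-r_0^2 .
\]
In this proof $\tau_\pm$ are evaluated at $(t_0,x_0)$, so that $T_0\sim\tau_+$ and $s^2\sim\tau_+\tau_-$. The function $h(r)=(\sqrt{s^2+r^2}-R)_+$ belongs to $\cH$, and $h(r_0)=t_0$. Let $Q\subset\{r\ge r_0\}$ be a ball of radius $T_0$ with $x_0$ on its boundary, and write $T=t+R$. On the graph of $h$ over $Q$ we have $T=\sqrt{s^2+r^2}$, $h'=r/T$, and
\begin{equation}\label{eq:geom}
T_0\le T\le3T_0,\qquad w\ge\frac R2,\qquad 1-h'=\frac{s^2}{T(T+r)}\gtrsim\frac{\tau_-}{\tau_+}.
\end{equation}
The bound on $w$ holds because $r-h(r)$ is nondecreasing.

The fields $\Lambda_a=T\partial_a+x_a\partial_t$, acting componentwise, are tangent to this graph, and $T\partial_a(f_h)=(\Lambda_af)_h$ on $Q$. Since $|\nabla T_h|\le1$, Sobolev's inequality $H^2\subset L^\infty$ on the unit ball, rescaled to $Q$, gives
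\begin{equation}\label{eq:ball}
|f(t_0,x_0)|\lesssim T_0^{-\frac32}\sum_{k\le2}T_0^k\|\nabla^k(f_h)\|_{L^2(Q)}
\lesssim\tau_+^{-\frac32}\sum_{|I|\le2}\|(\Lambda^If)_h\|_{L^2(Q)} .
\end{equation}
Here $\Lambda^I$ runs over products of at most two of the $\Lambda_a$.

\textbf{Step 2.} The norms $\sA$ and $\sB$. Put $\widehat\Lambda_a=L_a+R\partial_a$. It equals $\Lambda_a$ on scalars and $\Lambda_a-\frac12\alpha_a$ on spinors, so we may replace $\Lambda$ by $\widehat\Lambda$ in \eqref{eq:ball}. Now $R^j\widehat\Lambda^I$ is a sum of terms $R^{j+|\Gamma|-b(\Gamma)}\Gamma$ with $|\Gamma|\le2$, and $1\le R\le2w$ on the graph over $Q$. This proves \eqref{eq:sob} for $\sA$. For $\sB$ we insert the factor $(1-h')^{1/2}$, which by \eqref{eq:geom} costs $(\tau_+/\tau_-)^{1/2}$.

\textbf{Step 3.} The norm $\sS$. It remains to bound $\Pi\psi$. Let
\[
\Xi=T-x\cdot\alpha=(T+r)\Pi+(T-r)(1-\Pi).
\]
On the graph over $Q$, every spinor $\varphi$ satisfies
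\begin{equation}\label{eq:Xi}
T|\Pi\varphi|\le|\Xi\varphi|\le T\big((1-h')^{\frac12}|\varphi|+2|\Pi\varphi|\big).
\end{equation}
Moreover $\Lambda_a\Xi=x_a-T\alpha_a=-\frac12(\Xi\alpha_a+\alpha_a\Xi)$, and therefore
\[
\Lambda_a(\Xi\psi)=\Xi\widehat\Lambda_a\psi-\tfrac12\alpha_a\Xi\psi .
\]
Thus $\sum_{|I|\le2}|\Lambda^I(\Xi\psi)|\lesssim\sum_{|I|\le2}|\Xi\widehat\Lambda^I\psi|$. Applying \eqref{eq:ball} to $\Xi\psi$ and using \eqref{eq:Xi} on both sides, we get
\[
|\Pi\psi(t_0,x_0)|\lesssim\tau_+^{-\frac32}\sum_{|I|\le2}
\Big\|(1-h')^{\frac12}|\widehat\Lambda^I\psi|_h+|\Pi\widehat\Lambda^I\psi|_h\Big\|_{L^2(Q)} .
\]
We multiply by $R^j$ and expand $\widehat\Lambda^I$ as in Step 2.
\end{proof}

\begin{lemma}\label{lem:prod}
We have
\begin{equation}\label{eq:prod}
\|fg\|_{\sY}\lesssim\|f\|_{\sA_\infty}\|g\|_{L^\infty_tL^2_x},\qquad
\|fg\|_{\sY}\lesssim\|f\|_{\sA}\|g\|_{\sB_\infty},
\end{equation}
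and
\begin{equation}\label{eq:bil}
\|fg\|_{\sY^N}\lesssim\lambda^2\|f\|_{\sA^N}\|g\|_{\sB^N},\qquad
\|\varphi^*\gamma^0\psi\|_{\sY^N}\lesssim\lambda^2\|\varphi\|_{\sS^N}\|\psi\|_{\sS^N}.
\end{equation}
The function $g$ may be a spinor.
\end{lemma}

\begin{proof}
The terms at $t=0$ in \eqref{eq:prod} are clear, and the first bound holds because $\langle t\rangle^{-3/2}$ is integrable. For the second, foliate spacetime by the cones $t=r+\sigma$. Each is part of the graph of $(r+\sigma)_+\in\cH$, so
\[
\|\tau_-^{-\frac34}f\|_{L^2_{t,x}}^2=\int_\R\langle\sigma\rangle^{-\frac32}\int_{r+\sigma\ge0}|f(r+\sigma,x)|^2\dd x\dd\sigma\lesssim\|f\|_{\sA}^2 .
\]
Since $|g|\le\langle t\rangle^{-3/4}\tau_-^{-3/4}\|g\|_{\sB_\infty}$, the Cauchy-Schwarz inequality in $t$ gives the claim.

For \eqref{eq:bil}, expand an admissible $Z$ by the Leibniz rule. By \eqref{eq:split}, one factor in each term carries a low word. Bound that factor by Lemma~\ref{lem:sob}, give the weight $w^{4-b(Z)}$ to the other factor, and apply \eqref{eq:prod}. The resulting power of $\lambda$ is $\lambda^{|Z_1|+|Z_2|+2}=\lambda^{|Z|+2}$. For spinors, first apply \eqref{eq:null} to $(Z_1\varphi)^*\gamma^0Z_2\psi$. The factor with $\Pi$ then plays the role of $f$.
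\end{proof}

\subsection{Estimates for the linear wave, Klein-Gordon and Dirac equations}

We say that a real potential $V$ is \emph{$M$-tame} if $V=p+q$, with $p,q$ real and smooth, and
\begin{equation}\label{eq:tame}
|p|\le\tfrac12,\qquad|\partial_tp|\le g(t-r),\qquad q^2\le g(t-r)\rho(t),
\end{equation}
for some continuous $g,\rho\ge0$ with $\exp(2\|g\|_{L^1}+\|\rho\|_{L^1})\le M$. The zero potential is $1$-tame.

\begin{lemma}\label{lem:energy}
Let $j\ge0$.
\begin{enumerate}
\item[(i)] Let $(-\Box+m+V)u=F$, where either $m=1$ and $V$ is $M$-tame, or $m=0$, $V=0$ and $M=1$. Then
\[
m\|w^ju\|_{\sA}+\|w^j\partial u\|_{\sB}\lesssim M\Big(\big\|w^j(m|u|+|\partial u|)(0)\big\|+\|w^jF\|_{L^1_tL^2_x}\Big).
\]
\item[(ii)] Let $(\cD-V)\psi=F$ with $V$ real. Then
\[
\|w^j\psi\|_{\sS}\lesssim\|w^j\psi(0)\|+\|w^jF\|_{L^1_tL^2_x}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\omega\cdot J|\le e$ and $\partial_te+\nabla\cdot J\le e^{1/2}f$, with $f\ge0$. For a bounded $h\in\cH$, integration over $0\le t\le h(r)$ gives
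\[
\int(e-h'\omega\cdot J)_h\dd x\le\|e(0)\|_{L^1}+\sup_{t\le\sup h}\|e(t)\|_{L^1}^{\frac12}\|f\|_{L^1_tL^2_x}.
\]
We first take $h$ constant to bound the supremum. We then take $\min(h,T)$ for a general $h$ and let $T\to\infty$. This yields
\begin{equation}\label{eq:flux}
\sup_{h\in\cH}\int(e-h'\omega\cdot J)_h\dd x\lesssim\|e(0)\|_{L^1}+\|f\|_{L^1_tL^2_x}^2 .
\end{equation}
We also note that a weight $W$ depending only on $t-r$ satisfies
\[
e\,\partial_tW+J\cdot\nabla W=W'(e-\omega\cdot J),
\]
and that $w$ is a nonincreasing function of $t-r$.

\textbf{Proof of (i).} If $m=0$, take $p=q=g=\rho=0$. Put $e=|\partial u|^2+(m+p)|u|^2$ and $J=-2\partial_tu\cdot\nabla u$. Then
\begin{gather*}
\partial_te+\nabla\cdot J=2\partial_tu\cdot(F-qu)+\partial_tp\,|u|^2,\\
e-\theta\,\omega\cdot J\ge(1-\theta)|\partial u|^2+\tfrac m2|u|^2\qquad(0\le\theta\le1).
\end{gather*}
Let
\[
W=w^{2j}\exp\Big(-4\int_{-\infty}^{t-r}g-\int_0^t\rho\Big),\qquad\text{so that}\quad M^{-2}w^{2j}\le W\le w^{2j}.
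\]
By \eqref{eq:tame}, $2|q||u||\partial_tu|+|\partial_tp||u|^2\le2g|u|^2+\rho|\partial_tu|^2$. Hence
\begin{align*}
\partial_t(We)+\nabla\cdot(WJ)
&\le W\big(2\partial_tu\cdot F+2g|u|^2+\rho|\partial_tu|^2-4g(e-\omega\cdot J)-\rho e\big)\\
&\le2W|\partial_tu||F| .
\end{align*}
Now apply \eqref{eq:flux} to $(We,WJ)$.

\textbf{Proof of (ii).} Put $e=|\psi|^2$ and $J=\psi^*\alpha\psi$. Since $V\psi^*\gamma^0\psi$ is real,
\[
\partial_te+\nabla\cdot J=2\operatorname{Re}(i\psi^*\gamma^0F),\qquad
e-\theta\,\omega\cdot J=(1-\theta)|\psi|^2+2\theta|\Pi\psi|^2 .
\]
For $0\le\theta\le1$, the last expression dominates both $(1-\theta)|\psi|^2$ and $|\Pi\psi|^2$. Apply \eqref{eq:flux} to $(w^{2j}e,w^{2j}J)$.
\end{proof}

\subsection{A criterion for scattering}

By the \emph{sources} of a solution we mean $nE$ and $\nabla|E|^2$ in Model I, and $v\psi$ and $\psi^*\gamma^0\psi$ in Model II.

\begin{lemma}\label{lem:reduce}
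To prove any of Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}, it suffices to show the following. All $C_c^\infty$ data satisfying its hypotheses give a global solution which obeys the stated pointwise bounds, and whose sources are bounded in $L^1_tH^N$ in terms of $N$, $K_0$ and $\kappa$ only.
\end{lemma}

\begin{proof}
Approximate the given data, in the norms of the hypotheses, by $C_c^\infty$ data satisfying the same hypotheses. To do so, cut off, mollify, and multiply by factors tending to $1$. By Duhamel's formula, the corresponding solutions are bounded in $C([0,T];\cX)$ for each $T$, where $\cX$ is the phase space. Since $H^N$ is an algebra, the nonlinearity is Lipschitz on bounded subsets of $\cX$. Gronwall's inequality then shows that these solutions converge in $C([0,T];\cX)$, and it also gives uniqueness. The limit inherits the pointwise bounds and the bounds on the sources.

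For each unknown, let $S(t)$ be its free group and $F$ its nonlinearity. The solution differs from a free solution by $-\int_t^\infty S(t-s)F(s)\dd s$. The norm of this integral in $\cX$ is bounded by the $L^1([t,\infty);H^N)$ norm of the sources, so it tends to zero. For the unknown $n$ we use here that $\Delta|E|^2=\nabla\cdot\nabla|E|^2$ and that $|\nabla|^{-1}\nabla$ is bounded on $H^N$.
\end{proof}

\section{Global existence around a large free solution}\label{S:iter}

\subsection{The linearized equations}

We treat the operators of Lemma~\ref{lem:energy} together, with the following notation.

For $\cL=-\Box+m+V$ and an unknown $U=u$ with data $(u_0,u_1)$, set
\begin{gather*}
\|U\|_k=m\|u\|_{\sA^k}+\|\partial u\|_{\sB^k},\qquad
d(U)=\sum_{k\le N+1}\|\jx^4\nabla^ku_0\|+\sum_{k\le N}\|\jx^4\nabla^ku_1\|,\\
[V]=\sum_{Z\text{ low}}\|ZV\|_{\sB_\infty}+\sum_{Z\text{ admissible, not low}}\|w^{2-b(Z)}ZV\|_{L^\infty_tL^2_x}.
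\end{gather*}
For $\cL=\cD-V$ and $U=\psi$ with data $\psi_0$, set $M=1$ and
\begin{gather*}
\|U\|_k=\|\psi\|_{\sS^k},\qquad d(U)=\sum_{k\le N}\|\jx^4\nabla^k\psi_0\|,\\
[V]=\sum_{Z\text{ low}}\|ZV\|_{\sA_\infty}+\sum_{Z\text{ admissible, not low}}\|w^{2-b(Z)}ZV\|_{\sA}.
\end{gather*}
In both cases $\|U\|_{-1}=0$. The quantity $[V]$ does not involve $\lambda$.

\begin{proposition}\label{prop:lin}
Let $\cL$ and $M$ be as in Lemma~\ref{lem:energy}, and let $\lambda\ge\max(1,M[V])$. If $\cL U=F$, then
\begin{equation}\label{eq:lin}
\|U\|_N\lesssim M\big(d(U)+\|F\|_{\sY^N}\big).
\end{equation}
Moreover, for every $U$ and every $k\le N$,
\begin{equation}\label{eq:VU}
\|VU\|_{\sY^k}\lesssim[V]\,\|U\|_k .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The potential. Let $Z$ be admissible, and consider a term $Z_1V\,Z_2U$ of $Z(VU)$. If $Z_1$ is low, we put $Z_1V$ in its decay norm and obtain from \eqref{eq:prod}
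\[
\|w^{4-b(Z)}Z_1V\,Z_2U\|_{\sY}\lesssim[V]\lambda^{|Z_2|}\|U\|_{|Z_2|}.
\]
If $Z_1$ is not low, then $Z_2$ is low. We write $w^{4-b(Z)}=w^{2-b(Z_1)}w^{2-b(Z_2)}$ and put $w^{2-b(Z_2)}Z_2U$ in its decay norm. Then \eqref{eq:prod} and Lemma~\ref{lem:sob} give
\[
\|w^{4-b(Z)}Z_1V\,Z_2U\|_{\sY}\lesssim[V]\lambda^{|Z_2|+2}\|U\|_{|Z_2|+2},
\]
where $|Z_2|+2\le|Z|-1$ by \eqref{eq:split}. This proves \eqref{eq:VU}. Omitting the term in which $Z_1$ is empty, we also get
\begin{equation}\label{eq:comm}
\lambda^{-|Z|}\big\|w^{4-b(Z)}\big(Z(VU)-VZU\big)\big\|_{\sY}\lesssim\lambda^{-1}[V]\,\|U\|_{|Z|-1}.
\end{equation}

\textbf{Step 2.} The initial energy. At $t=0$ we have $w\sim\jx$ and
\[
w^{4-b(Z)}|Zf|\lesssim\jx^4\sum_{|I|\le|Z|}|\partial^If| ,
\]
and the same bound holds for $\partial Zf$ with $|I|\le|Z|+1$. We eliminate time derivatives using $(-\Box+m)u=G$ or $\cD\psi=G$, where $G=F\mp VU$. The initial term in Lemma~\ref{lem:energy}, for $ZU$ and $j=4-b(Z)$, is then at most a constant times
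\[
d(U)+\sum_{|I|\le|Z|-1}\|\jx^4\partial^IG(0)\|
\lesssim d(U)+\lambda^{|Z|-1}\big(\|F\|_{\sY^N}+[V]\,\|U\|_{|Z|-1}\big).
\]
Here we used \eqref{eq:VU} and the fact that $\sY$ controls the trace at $t=0$.

\textbf{Step 3.} Induction on the order. We have $\cL ZU=ZF\mp(Z(VU)-VZU)$. Apply Lemma~\ref{lem:energy} to $ZU$ with $j=4-b(Z)$, multiply by $\lambda^{-|Z|}$, and sum over the admissible $Z$ with $|Z|\le k$. The order of $Z$ and $\partial$ is immaterial, because $Z\partial_\mu$ is a combination of words $\partial_\nu Z'$ with $|Z'|\le|Z|$ and $b(Z')\le b(Z)$. By \eqref{eq:comm} and Step 2,
\[
\|U\|_k\lesssim M\big(d(U)+\|F\|_{\sY^N}\big)+\lambda^{-1}M[V]\,\|U\|_{k-1}.
\]
Since $\lambda^{-1}M[V]\le1$, induction on $k=0,\dots,N$ gives \eqref{eq:lin}.
\end{proof}

\subsection{The iteration}

Let $V$ be the free solution with the data of the large field. We write the large field as $V+\Theta[U,U]$, where $U$ is the small field and $\Theta$ is the following real-bilinear operator.

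In Model I, $U=E$, $\cL=-\Box+1+V$, and
\[
\Theta[E,E']=\nabla\cdot\phi,\qquad-\Box\phi=\nabla(E\cdot E'),\qquad(\phi,\partial_t\phi)(0)=0 .
\]
In Model II, $U=\psi$, $\cL=\cD-V$, and $\Theta=\Theta[\psi,\psi']$ solves
\[
-\Box\Theta+\Theta=\operatorname{Re}(\psi^*\gamma^0\psi'),\qquad(\Theta,\partial_t\Theta)(0)=0 .
\]
Both systems then reduce to the single equation
\begin{equation}\label{eq:cubic}
\cL U=\mp\Theta[U,U]\,U,
\end{equation}
with the upper sign in Model I.

\begin{proposition}\label{prop:main}
There is $c=c(N)\in(0,1)$ with the following property. Let the data be $C_c^\infty$, and suppose that $[V]\le K$ with $K\ge1$. In Model I, suppose also that $V$ is $M$-tame; in Model II, let $M=1$. If
\[
d(U)\le\epsilon\le cM^{-6}K^{-4},
\]
then the solution is global, its sources are bounded in $L^1_tH^N$ in terms of $N$, $K$ and $M$, and
\begin{align*}
\|E\|_{\sA_\infty}&\lesssim\epsilon^{\frac12},&\|n-V\|_{\sB_\infty}&\lesssim\epsilon&&\text{in Model I},\\
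\|\psi\|_{\sB_\infty}&\lesssim\epsilon^{\frac12},&\|v-V\|_{\sA_\infty}&\lesssim\epsilon&&\text{in Model II}.
\end{align*}
\end{proposition}

\begin{proof}
Take $\lambda=MK$, so that $M^2\lambda^4\epsilon\le c$. By \eqref{eq:lin} with zero potential, and by \eqref{eq:bil},
\begin{equation}\label{eq:Theta}
\begin{aligned}
\|\Theta[E,E']\|_{\sB^N}&\lesssim\|\nabla(E\cdot E')\|_{\sY^N}\lesssim\lambda^2\|E\|_N\|E'\|_N,\\
\|\Theta[\psi,\psi']\|_{\sA^N}&\lesssim\|\psi^*\gamma^0\psi'\|_{\sY^N}\lesssim\lambda^2\|\psi\|_N\|\psi'\|_N .
\end{aligned}
\end{equation}
In both models, therefore, $\Theta[U,U']\,U''$ is the product of a factor in $\sA^N$ and a factor in $\sB^N$. Another use of \eqref{eq:bil} gives
\begin{equation}\label{eq:tri}
\|\Theta[U,U']\,U''\|_{\sY^N}\lesssim\lambda^4\|U\|_N\|U'\|_N\|U''\|_N .
\end{equation}

Let $U_{(0)}=0$, and let $U_{(k+1)}$ solve $\cL U_{(k+1)}=\mp\Theta[U_{(k)},U_{(k)}]U_{(k)}$ with the prescribed data. These are linear problems, so the iterates are global and smooth, with bounded spatial support on bounded time intervals. By \eqref{eq:lin} and \eqref{eq:tri}, there is $C_1=C_1(N)$ such that
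\begin{align*}
\|U_{(k+1)}\|_N&\le C_1M\big(\epsilon+\lambda^4\|U_{(k)}\|_N^3\big),\\
\|U_{(k+2)}-U_{(k+1)}\|_N&\le C_1M\lambda^4\big(\|U_{(k+1)}\|_N+\|U_{(k)}\|_N\big)^2\|U_{(k+1)}-U_{(k)}\|_N .
\end{align*}
Since $M\lambda^4(M\epsilon)^2\le c^2$, a small choice of $c$ ensures that $\|U_{(k)}\|_N\le2C_1M\epsilon$ for all $k$, and that the successive differences are at least halved at each step.

By \eqref{eq:VU}, \eqref{eq:Theta} and \eqref{eq:tri}, the sources of the iterates form a Cauchy sequence in $L^1_tH^N$, bounded in terms of $N$, $K$ and $M$. So the iterates converge in the phase space, locally uniformly in time, to a global solution of the system.

Finally, Lemma~\ref{lem:sob} bounds the decay norm of $U_{(k)}$ by a constant times $\lambda^2M\epsilon\le\epsilon^{1/2}$. Together with \eqref{eq:Theta}, it bounds the decay norm of $\Theta[U_{(k)},U_{(k)}]$ by a constant times $\lambda^4M^2\epsilon^2\le\epsilon$. These bounds pass to the limit.
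\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{S:1}

By Lemma~\ref{lem:reduce}, we assume from now on that the data are $C_c^\infty$. In this section and the next, $V$ solves $\Box V=0$ with data $(n_0,n_1)$.

\subsection{Estimates for the free wave}

\begin{lemma}\label{lem:free}
Under \eqref{eq:data-n}, we have $[V]\lesssim K_0$ and $\|V\|_{L^\infty_tL^2_x}\lesssim K_0$.
\end{lemma}

\begin{proof}
In this proof only, words may also contain the rotations $x_a\partial_b-x_b\partial_a$ and the scaling field $t\partial_t+x\cdot\nabla$. We count these in $b(Z)$, and we let $l(Z)=|Z|-b(Z)$ be the number of translations. Every $ZV$ is a free wave. The Klainerman-Sobolev inequality \cite{Kl85b}, \cite[Chapter II, Theorem 1.3]{Sogge} states that
\begin{equation}\label{eq:KS}
\tau_+\tau_-^{\frac12}|f(t,x)|\lesssim\sum_{|\Gamma|\le2}\|\Gamma f(t)\|,
\end{equation}
where $\Gamma$ runs over these more general words.

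By \eqref{eq:data-n} and $\partial_t^2V=\Delta V$, we have $\|\jx^{\min(|I|,5)}\partial^IV(0)\|\lesssim K_0$ for $|I|\le N$. A word $Z$ is a sum of terms $\pi(t,x)\partial^I$, where $\pi$ is a homogeneous polynomial of some degree $i\le b(Z)$ and $|I|=l(Z)+i$. Hence
\begin{equation}\label{eq:free0}
\|\jx^jZV(0)\|\lesssim K_0\qquad\text{if }|Z|\le N,\quad0\le j\le l(Z),\quad j+b(Z)\le5 .
\end{equation}

Let $|Z|\le N$ and $b(Z)\le4$. If $l(Z)\ge1$, we commute a translation to the left. This writes $Z$ as a combination of words $\partial_\mu Z'$ with $l(Z)$ translations and with $b(Z')\le b(Z)$. Lemma~\ref{lem:energy}(i) for $Z'V$ then gives
\begin{equation}\label{eq:free1}
\|w^jZV\|_{L^\infty_tL^2_x}\lesssim K_0\qquad\text{for $j$ as in \eqref{eq:free0}}.
\end{equation}
If $l(Z)=0$, then $|\partial_tZ|\le5\le N$. The Fourier formula for the free wave, Hardy's inequality $\||\nabla|^{-1}f\|\le2\||x|f\|$ and \eqref{eq:free0} give
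\[
\|ZV(t)\|\le\|ZV(0)\|+2\||x|\partial_tZV(0)\|\lesssim K_0 .
\]
So \eqref{eq:free1} holds with $j=0$ in all cases.

For low $Z$, \eqref{eq:KS} now yields $\|ZV\|_{\sB_\infty}\lesssim K_0$. Let $Z$ be admissible and not low. If $b(Z)\ge2$, then $w^{2-b(Z)}\le1$ and we use \eqref{eq:free1} with $j=0$. If $b(Z)\le1$, then $|Z|\ge N-1$, so $l(Z)\ge3$ and we use \eqref{eq:free1} with $j=2-b(Z)$.
\end{proof}

\subsection{End of the proof}

By Lemma~\ref{lem:free} and $\tau_-\le\tau_+$,
\[
V^2\lesssim K_0^2\tau_+^{-2}\tau_-^{-1}\le K_0\langle t-r\rangle^{-\frac32}\cdot K_0\langle t\rangle^{-\frac32}.
\]
Thus \eqref{eq:tame} holds with $p=0$ and $q=V$, and with $g$ and $\rho$ both a constant multiple of $K_0\langle\cdot\rangle^{-3/2}$. So $V$ is $M$-tame with $M=e^{C_2K_0}$, where $C_2=C_2(N)$.

We apply Proposition~\ref{prop:main} with $K\sim K_0$. Since $K_0>1$, its smallness condition follows from $\epsilon\le e^{-CK_0}$ when $C$ is large. The bounds of the proposition and $\|V\|_{\sB_\infty}\lesssim K_0$ give \eqref{eq:decay-KGZ}. Lemma~\ref{lem:reduce} completes the proof. \qed

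\section{Proof of Theorem~\ref{thm:2}}\label{S:2}

It suffices to show that $V$ is now $M$-tame with $M\lesssim1$. By conservation of energy for $\nabla V$ and $\nabla^2V$, and by \eqref{eq:data-extra},
\[
\|\nabla^2V(t)\|+\|\nabla\partial_tV(t)\|_{H^1}\lesssim K_0^{-2}.
\]
The Gagliardo-Nirenberg and Sobolev inequalities and Lemma~\ref{lem:free} give
\[
|V|\lesssim\|V(t)\|^{\frac14}\|\nabla^2V(t)\|^{\frac34}\lesssim K_0^{-\frac54},\qquad
|\partial_tV|\lesssim\|\nabla\partial_tV(t)\|_{H^1}\lesssim K_0^{-2}.
\]
Hence there is $K_*=K_*(N,\kappa)$ such that $|V|\le\frac12$ whenever $K_0\ge K_*$. If $K_0\le K_*$, Section~\ref{S:1} already gives $M\le e^{C_2K_*}\lesssim1$.

Let $K_0\ge K_*$. Lemma~\ref{lem:free} also gives $|\partial_tV|\lesssim K_0\tau_-^{-3/2}$. So \eqref{eq:tame} holds with $p=V$, $q=\rho=0$, and $g$ a constant multiple of $\min(K_0^{-2},K_0|\sigma|^{-3/2})$. Splitting the integral at $|\sigma|=K_0^2$, we find
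\[
\int_\R\min\big(K_0^{-2},K_0|\sigma|^{-\frac32}\big)\dd\sigma=2+4=6 .
\]
Thus $M\lesssim1$ in this case too. Proposition~\ref{prop:main} applies with $K\sim K_0$ as soon as $\epsilon\le cK_0^{-4}$, and we conclude as in Section~\ref{S:1}. \qed

\section{Proof of Theorem~\ref{thm:3}}\label{S:3}

Let $V$ solve $-\Box V+V=0$ with data $(v_0,v_1)$. Proposition~\ref{prop:lin}, with $m=1$, zero potential, $F=0$ and $\lambda=1$, gives
\[
\sum_{Z\text{ admissible}}\|w^{4-b(Z)}ZV\|_{\sA}\lesssim K_0 .
\]
By Lemma~\ref{lem:sob} with $\lambda=1$, we also have $\|ZV\|_{\sA_\infty}\lesssim K_0$ for every low $Z$. Hence $[V]\lesssim K_0$ for the operator $\cD-V$.

Proposition~\ref{prop:main} now applies with $M=1$ and $K\sim K_0$ as soon as $\epsilon\le cK_0^{-4}$. Its bounds and $\|V\|_{\sA_\infty}\lesssim K_0$ give \eqref{eq:decay-DKG}. Lemma~\ref{lem:reduce} completes the proof. \qed

\end{document}
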